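# Tight Approximation Thresholds for Upper Domination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well a largest minimal dominating set can be approximated. In a graph of order $n$ and upper domination number $\Gamma$, a greedy algorithm finds a minimal dominating set with at least $2\Gamma-n$ vertices. We prove that this guarantee is optimal. In particular, it is NP-hard to distinguish $\Gamma\ge(\frac12-o(1))n$ from $\Gamma\le n^{\varepsilon}$, even on co-bipartite graphs. The complementary minimisation problem therefore has approximation threshold exactly 2. For maximum degree $\Delta$, the two thresholds are $\Theta(\Delta)$, under randomised reductions, and $2-\Delta^{-\Theta(1)}$.

## 1 Introduction

In the domination chain
$$\mathrm{ir}(G)\le\gamma(G)\le i(G)\le\alpha(G)\le\Gamma(G)\le \mathrm{IR}(G),$$
the upper domination number $\Gamma$ directly follows the independence number $\alpha$. The known inapproximability results for $\Gamma$ are inherited from $\alpha$. We show that $\Gamma$ is in several respects harder than $\alpha$, and that the simplest algorithms for it are essentially optimal.

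**Basic notions.** Graphs are simple and undirected, $n$ is their order, and logarithms are binary. A set $D$ is *dominating* if it meets every closed neighbourhood $N[v]$. A *private neighbour* of $v\in D$ is a vertex $p$ with $N[p]\cap D=\{v\}$. A dominating set is minimal exactly when each of its vertices has a private neighbour. The largest size of a minimal dominating set is $\Gamma(G)$. Every maximal independent set is a minimal dominating set. A graph is *co-bipartite* if its vertex set is the union of two cliques.

**Our combinatorial problems.** Both problems ask for a minimal dominating set $D$ of a given graph.

> **Upper Domination:** maximise $|D|$.
>
> **Co-Upper Domination:** minimise $n-|D|$.

Bazgan et al. [4, 5] proved that Upper Domination is not $n^{1-\varepsilon}$-approximable unless P = NP. For maximum degree $\Delta$, they gave an $O(\Delta)$-approximation and proved APX-hardness. They showed that Co-Upper Domination is APX-hard and 4-approximable, and asked whether the factor 4 can be lowered. Subexponential approximation was studied in [10], and [6] surveys the whole chain.

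**Approximation.** The *gap problem* "$\Gamma\ge x$ versus $\Gamma\le y$" asks which of the two inequalities holds, given that one does. Its hardness excludes every ratio below $x/y$. It also shows which instances are hard, which a bound on the ratio does not.

**Main results.**

1. A minimal dominating set of size at least $2\Gamma-n$ can be found in linear time. This is a 2-approximation for Co-Upper Domination (Theorem 1).
2. For every $\varepsilon>0$, the problem $\Gamma\ge(\frac12-o(1))n$ versus $\Gamma\le n^\varepsilon$ is NP-hard, even on co-bipartite graphs (Theorem 2). So there is a sharp transition at $n/2$. Above it, solutions of linear size are easy to find. Just below it, finding even $n^\varepsilon$ vertices is NP-hard.
3. Items 1 and 2 classify all gap problems with thresholds linear in $n$, and show that 2 is the best ratio for Co-Upper Domination (Corollaries 1 and 2).
4. For maximum degree $\Delta$, the problem $\Gamma\ge cn$ versus $\Gamma\le Cn/\Delta$ is NP-hard under randomised reductions, for absolute constants $c,C>0$ (Theorem 3). Up to a constant factor, no algorithm beats returning an arbitrary minimal dominating set.
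5. For maximum degree $\Delta$, the threshold of Co-Upper Domination is $2-\Delta^{-\Theta(1)}$ (Theorem 4).

Unless NP has efficient algorithms, the analogues of items 2 and 4 for $\alpha$ are false, and so is the analogue of item 5 for Minimum Vertex Cover [1, 15].

## 2 Minimal dominating sets and fractional vertex covers

We use the decomposition from [4]. Let $D$ be a minimal dominating set. Let $I$ consist of the vertices of $D$ with no neighbour in $D$, and put $F=D\setminus I$. Each vertex of $F$ has a private neighbour outside $D$. Choosing one for each gives a set $P$ with $|P|=|F|$. Let $O$ contain all other vertices.

Write $\tau^*(G)$ for the minimum weight of a fractional vertex cover.

**Lemma 1.** *Every graph satisfies $\tau^*(G)\le n-\Gamma(G)$.*

*Proof.* Give weight $0$ to $I$, weight $\frac12$ to $F\cup P$, and weight $1$ to $O$. A vertex of $I$ has no neighbour in $D$. It has none in $P$ either, since vertices of $P$ are dominated only from $F$. So all its neighbours lie in $O$, and every edge receives weight at least 1. The total weight is $|P|+|O|=n-|D|$. ∎

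The first algorithm below is the one of [4]. Only its analysis changes.

**Theorem 1.** *A minimal dominating set $D$ with $|D|\ge2\Gamma(G)-n$, that is, with $n-|D|\le2(n-\Gamma(G))$, can be computed in linear time. For maximum degree $\Delta\ge1$, Co-Upper Domination is approximable in polynomial time within $2-\frac2{\Delta+1}$.*

*Proof.* Compute a maximal matching $M$ and extend the unmatched vertices to a maximal independent set $D$. By Lemma 1,
$$n-|D|\le2|M|\le2\tau^*(G)\le2(n-\Gamma(G)).$$

For the second claim we use Hochbaum's rounding [17]. Compute an optimal fractional vertex cover with values in $\{0,\frac12,1\}$ [20]. Colour the vertices of value $\frac12$ properly with $\Delta+1$ colours. A largest colour class, together with the vertices of value 0, is independent. Its complement has at most $\frac{2\Delta}{\Delta+1}\tau^*(G)$ vertices. Extend it to a maximal independent set and apply Lemma 1. ∎

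## 3 Where the hardness comes from

A vertex contributes to a minimal dominating set only if one of its neighbours escapes all other chosen vertices. We isolate this difficulty in a hypergraph problem.

A *two-coloured hypergraph* $H=(W,\mathcal B,\mathcal R)$ consists of a nonempty set $W$ and two multisets of subsets of $W$, the *blue* and the *red* edges. Blue edges are nonempty. We write
$$q=|W|,\qquad b=|\mathcal B|,\qquad m=|\mathcal R|.$$
A set $J\subseteq W$ is *free* if it contains no blue edge. Let $\operatorname{opt}(H)$ be the largest number of red edges contained in a free set.

This is the complementary form of Red-Blue Set Cover [8]. The next reduction gives each red edge a vertex of its own, as in [7, 4]. Its first version also keeps the degrees small.

**Lemma 2.** *From $H$ one can build in polynomial time a graph $G(H)$ and a co-bipartite graph $G^+(H)$. Both have order $2q+b+2m$ and satisfy*
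$$\operatorname{opt}(H)\le\Gamma\le\operatorname{opt}(H)+2q.$$
*If every edge of $H$ has at most $k$ elements and every element lies in at most $d$ edges, then $G(H)$ has maximum degree at most $\max\{kd+1,\ d+\lceil m/q\rceil+2\}$.*

*Proof.* Take vertices $w$ and $z_w$ for each $w\in W$, a vertex $r_e$ for each edge $e$, and a further vertex $u_e$ for each red edge $e$. Assign the vertices $u_e$ to the elements of $W$, at most $\lceil m/q\rceil$ to each.

The graph $G(H)$ is the union of the edges $r_eu_e$ and the cliques
$$K_w=\{w\}\cup\{r_e: w\in e\},\qquad L_w=\{w,z_w\}\cup\{u_e: u_e\text{ is assigned to }w\}.$$
The degree bound is immediate. To obtain $G^+(H)$, turn the vertices $r_e$ into one clique and all other vertices into a second clique $L$.

*Lower bound.* Let $J$ be free. In both graphs, the set
$$S=(W\setminus J)\cup\{z_w:w\in W\}\cup\{u_e: e\in\mathcal R,\ e\subseteq J\}$$
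is dominating. For each red $e\subseteq J$ we have $N[r_e]\cap S=\{u_e\}$. Hence a minimal dominating subset of $S$ contains all these vertices $u_e$.

*Upper bound for $G(H)$.* Let $D$ be a minimal dominating set, and put $J=\{w:K_w\cap D=\emptyset\}$. For a blue edge $e$, the set $N[r_e]=\bigcup_{w\in e}K_w$ meets $D$. Thus $J$ is free.

Choose a private neighbour $p(v)$ for each $v\in D$. These vertices are distinct. If $p(v)$ lies in a clique $Q$ that meets $D$, then $Q\cap D=\{v\}$. So such a clique contains at most one of the chosen private neighbours.

Every $L_w$ meets $D$, because $L_w=N[z_w]$. Every $K_w$ with $w\notin J$ meets $D$ by definition. These at most $2q$ cliques cover all vertices except the $r_e$ with $e\subseteq J$, and those edges $e$ are red. Hence $|D|\le2q+\operatorname{opt}(H)$.

*Upper bound for $G^+(H)$.* A minimal dominating set $D$ meets $L=N[z_w]$. If it also contains some $r_e$, then $|D|=2$. So assume $D\subseteq L$ and $|D|\ge2$.

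Then $J=W\setminus D$ is free, and all private neighbours are of the form $r_e$. Consequently no $z_w$ lies in $D$, and $u_e\in D$ forces $e\subseteq J$. Thus $|D|\le q+\operatorname{opt}(H)$. ∎

### 3.1 A first gap

A *Label Cover* instance consists of a bipartite multigraph $(U,V,E)$, an alphabet $\Sigma$, and a nonempty constraint $C_e\subseteq\Sigma^2$ for each edge. A labelling $\ell$ satisfies $e=(u,v)$ if $(\ell(u),\ell(v))\in C_e$. The *value* of the instance is the largest fraction of edges satisfied by one labelling. Its size $N$ is at least $|E|$ and at least $|\Sigma|$. In a *projection* instance, each constraint has the form $\ell(u)=\pi_e(\ell(v))$ for a map $\pi_e:\Sigma\to\Sigma$.

**Fact 1** (Dinur and Steurer [9], building on [19]). *For every constant $c>0$, it is NP-hard to distinguish value 1 from value at most $(\log N)^{-c}$.*

**Fact 2** ([3, 22]; see [11]). *There is a constant $c_1$ such that, for every fixed $0<\sigma\le\frac12$, it is NP-hard to distinguish value 1 from value at most $\sigma$. This holds for projection instances in which all vertices of $V$ have equal degree, and $|\Sigma|$ and all degrees are at most $\sigma^{-c_1}$.*

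The next proof combines the standard decoding of lists of labels with pairwise independent hashing.

**Lemma 3.** *Let $\eta=2^{-j}$ with $j\ge1$, and let $h$ be the least power of two with $h\ge\max\{|\Sigma|,1/\eta\}$. From a Label Cover instance one can build, in time polynomial in $N/\eta$, a two-coloured hypergraph $H$ with*
$$|E|\le q\le|E||\Sigma|^2,\qquad b=|E|,\qquad m=|E|h^2,$$
*such that:*

- *if the value is 1, then $\operatorname{opt}(H)\ge(1-2\eta)m$;*
- *if the value is at most $\eta^5$, then $\operatorname{opt}(H)\le2\eta m$.*

*If the instance has maximum degree $d$, then every edge of $H$ has at most $2d|\Sigma|^2$ elements, and every element lies in at most $1+2dh^2$ edges.*

*Proof.* Let $W$ consist of the triples $(e,a,a')$ with $(a,a')\in C_e$. For $e=(u,v)$, such a triple *assigns* $a$ to $u$ and $a'$ to $v$. For each $e\in E$, the triples with first entry $e$ form a blue edge.

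Identify $\Sigma$ with a subset of the field $\mathbb F_h$, and fix an additive subgroup $Z$ of index $1/\eta$. For $x,y\in\mathbb F_h$, put
$$Y_{x,y}=\{a\in\Sigma: xa+y\in Z\}.$$
For uniform $(x,y)$, the events $a\in Y_{x,y}$ have probability $\eta$ and are pairwise independent.

For each $e\in E$ and each $(x,y)$, create a red edge $R_{e,x,y}$. It consists of all triples that assign a label from $Y_{x,y}$ to an endpoint of $e$. The stated size bounds follow directly.

Given $J\subseteq W$ and a vertex $t$, let $\Lambda(t)$ be the set of labels assigned to $t$ by triples outside $J$. For $e=(u,v)$, put $\Lambda_e=\Lambda(u)\cup\Lambda(v)$. Then
$$R_{e,x,y}\subseteq J\iff Y_{x,y}\cap\Lambda_e=\emptyset.\tag{1}$$

Suppose $\ell$ satisfies every edge. Let $J$ omit exactly the triples $(e,\ell(u),\ell(v))$ for $e=(u,v)\in E$. This set is free, and $|\Lambda_e|\le2$ for all $e$. By (1), it contains at least a $1-2\eta$ fraction of the red edges.

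Now suppose the value is at most $\eta^5$, and let $J$ be free. For each $e=(u,v)$, the set $\Lambda(u)\times\Lambda(v)$ meets $C_e$. Call $e$ *light* if $|\Lambda_e|\le\eta^{-2}$. Choosing an independent uniform label from each nonempty list satisfies each light edge with probability at least $\eta^4$. So at most an $\eta$ fraction of the edges are light.

If $e$ is not light, then $X=|Y_{x,y}\cap\Lambda_e|$ has mean greater than $1/\eta$ and variance at most its mean. Chebyshev's inequality gives $\Pr[X=0]\le\eta$. By (1), $J$ contains at most $2\eta m$ red edges. ∎

## 4 General graphs

The reduction in [4] starts from Maximum Independent Set, and its positive instances are only guaranteed to have $\Gamma\ge n^{1-\varepsilon}$. For independent sets, such a loss is necessary: if $\alpha\ge\beta n$, then an independent set of size $n^{\Omega(\beta)}$ can be found in polynomial time [1]. We show that no loss is necessary for $\Gamma$.

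### 4.1 Widening the gap

We replace the red edges by unions of red edges, selected by an extractor. Extractor-based gap amplification is known from Zuckerman's work on cliques [23]. There it shrinks the relative size of the optimum in positive instances. Here the gap of Lemma 3 is wide enough to keep almost all red edges.

**Fact 3** (Guruswami, Umans and Vadhan [14]). *There is a constant $c_2$ with the following property. For all integers $\nu\ge2\mu\ge2$, there is a map*
$$\mathrm{Ext}:\{0,1\}^\nu\times[t]\to\{0,1\}^\mu,\qquad t\le\nu^{c_2},$$
*computable in time polynomial in $\nu$. If $x$ is uniform on a set of at least $2^{2\mu}$ strings and $y$ is independent and uniform on $[t]$, then $\mathrm{Ext}(x,y)$ is within statistical distance $\frac14$ of uniform.*

**Lemma 4.** *Let $H$ have $m\ge2$ red edges. Let $\mu=\lceil\log m\rceil$ and $\nu\ge2\mu$. In time polynomial in $2^\nu$ and the size of $H$, one can replace its red edges by $m'=2^{\nu+\mu}$ new ones so that the result $H'$ satisfies:*

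- *if $\operatorname{opt}(H)\ge(1-\delta)m$, then $\operatorname{opt}(H')\ge(1-2\delta\nu^{c_2})m'$;*
- *if $\operatorname{opt}(H)\le m/4$, then $\operatorname{opt}(H')\le8m^3$.*

*Proof.* List the red edges as $R_z$ for $z\in\{0,1\}^\mu$, using each once or twice. The new red edges are
$$R'_{x,s}=\bigcup_{y\in[t]}R_{\mathrm{Ext}(x,y)\oplus s},\qquad x\in\{0,1\}^\nu,\ s\in\{0,1\}^\mu.$$
The free sets are unchanged. For a free set $J$, put $Z_J=\{z:R_z\subseteq J\}$.

In the first case, some free $J$ has $Z_J$ of density at least $1-2\delta$. For fixed $x,y$ and uniform $s$, the string $\mathrm{Ext}(x,y)\oplus s$ is uniform. A union bound over $y$ shows that $R'_{x,s}\not\subseteq J$ for at most a $2\delta t$ fraction of the pairs $(x,s)$.

In the second case, $Z_J$ has density at most $\frac12$ for every free $J$. Fix $s$ and let $X=\{x:R'_{x,s}\subseteq J\}$. Then $\mathrm{Ext}$ maps all of $X\times[t]$ into $Z_J\oplus s$, a set of density at most $\frac12$. By Fact 3, this forces $|X|<2^{2\mu}$. Summing over $s$, the set $J$ contains fewer than $2^{3\mu}\le8m^3$ new red edges. ∎

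**Theorem 2.** *Fix $0<\varepsilon<1$ and $A>0$. On co-bipartite graphs, it is NP-hard to distinguish*
$$\Gamma(G)\ge\frac n2-\frac n{(\log n)^A}\qquad\text{from}\qquad\Gamma(G)\le n^\varepsilon.$$
*Under deterministic quasi-polynomial reductions, the bound $n^\varepsilon$ can be replaced by $2^{(\log n)^\varepsilon}$.*

*Proof.* Put $c=\frac2\varepsilon(A+c_2+1)$. Take a Label Cover instance from Fact 1 with exponent $5c+1$. We may assume that its size $N$ is large. For the two claims, respectively, choose
$$\nu=\Big\lceil\tfrac{10}{\varepsilon}\log N\Big\rceil\qquad\text{or}\qquad\nu=\big\lceil(10\log N)^{1/\varepsilon}\big\rceil.$$
In both cases $10\log N\le\nu\le(\log N)^{2/\varepsilon}$.

Let $\eta$ be the largest power of $\frac12$ not exceeding $(\log N)^{-c}$. Then $\eta\le\nu^{-(A+c_2+1)}$, and negative instances have value at most $\eta^5$.

Lemma 3 gives $H$ with $q\le N^3$, $b\le N$ and $m\le4N^3$. In particular $2\mu\le\nu$, so Lemma 4 gives $H'$. Let $G=G^+(H')$. Its order $n=2q+b+2m'$ satisfies $\nu\le\log n\le2\nu$. The construction takes time $2^{O(\nu)}$, which is polynomial or quasi-polynomial in $N$, respectively.

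For a negative instance, $\operatorname{opt}(H)\le2\eta m\le m/4$. Lemmas 2 and 4 give
$$\Gamma(G)\le8m^3+2q\le N^{10}.$$
Since $\log n\ge\nu$, this is at most $n^\varepsilon$ or $2^{(\log n)^\varepsilon}$, respectively.

For a positive instance, use $n/2-2N^3\le m'\le n/2$ to obtain
$$\Gamma(G)\ge(1-4\eta\nu^{c_2})m'\ge\frac n2-2N^3-\frac{2n}{\nu^{A+1}}.$$
As $N^3\le n^{3/10}$ and $\log n\le2\nu$, the last expression is at least $n/2-n/(\log n)^A$ for large $N$. ∎

Both sides of this gap are essentially optimal. By Theorem 1, the constant $\frac12$ cannot be increased, even on general graphs, unless P = NP.

On the other side, $\Gamma\ge k$ can be decided in time $n^{O(k)}$; compare [2]. One guesses $k$ vertices $v_i$ and their private neighbours $p_i$, and tests whether deleting $\bigcup_i(N[p_i]\setminus\{v_i\})$ from the vertex set leaves a dominating set. So replacing $n^\varepsilon$ by $n^{o(1)}$ in the first claim would put NP in time $2^{N^{o(1)}}$.

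### 4.2 Consequences

**Corollary 1.** *Fix rationals $0<\lambda<\beta<1$. The problem $\Gamma\ge\beta n$ versus $\Gamma<\lambda n$ is solvable in linear time if $\lambda\le2\beta-1$, and is NP-hard otherwise.*

*Proof.* If $\lambda\le2\beta-1$, compare the output of Theorem 1 with $\lambda n$.

Otherwise choose a rational $\zeta$ with $\max\{0,2\beta-1\}<\zeta<\lambda$. Add isolated vertices to the graphs of Theorem 2 until they form a $\zeta+o(1)$ fraction of all vertices. Each one raises $\Gamma$ by exactly one. The ratio $\Gamma/n$ is now either at least $(1+\zeta)/2-o(1)>\beta$ or at most $\zeta+o(1)<\lambda$. ∎

**Corollary 2.** *Co-Upper Domination is 2-approximable. For every $\varepsilon>0$, it is NP-hard to approximate within $2-\varepsilon$, even on co-bipartite graphs.*

*Proof.* The algorithm is Theorem 1. In Theorem 2, the optimum $n-\Gamma$ is either at most $(\frac12+o(1))n$ or at least $(1-o(1))n$. ∎

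On unrestricted graphs, this lower bound could also be obtained from the recent factor-two hardness of Minimum Vertex Cover [21], by replacing each vertex with many non-adjacent twins. Our proof does not use that result. It also applies to graphs with $\alpha\le2$, where vertex covers are trivial to compute.

**Corollary 3.** *Unless NP has quasi-polynomial algorithms, Upper Domination is not approximable in polynomial time within $n/2^{(\log n)^\varepsilon}$ for any $\varepsilon>0$.*

*Proof.* We may assume $\varepsilon<1$. Apply the second claim of Theorem 2 with $\varepsilon/2$. ∎

For hypergraphs, the gap covers almost the whole range of possible values.

**Corollary 4.** *Fix $0<\varepsilon<1$. For hypergraphs with $n$ vertices and at most $n$ edges, it is NP-hard to distinguish whether some minimal hitting set has size at least $(1-\varepsilon)n$, or all have size at most $n^\varepsilon$.*

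*Proof.* In the hypergraph $H'$ of Theorem 2, add a new vertex $u_e$ to each red edge $e$, and forget the colours. The result has $q+m'$ vertices and $b+m'\le q+m'$ edges.

If $J$ is free, then $(W\setminus J)\cup\{u_e:e\subseteq J\}$ is a hitting set from which no $u_e$ can be removed. Conversely, for a minimal hitting set $D$, the set $J=W\setminus D$ is free, and $u_e\in D$ forces $e\subseteq J$.

So the largest minimal hitting set has size between $\operatorname{opt}(H')$ and $\operatorname{opt}(H')+q$. The estimates in the proof of Theorem 2 finish the argument. ∎

## 5 Graphs of bounded degree

### 5.1 Upper Domination

For maximum degree $\Delta$, every dominating set has at least $n/(\Delta+1)$ vertices. Any minimal one is therefore a $(\Delta+1)$-approximation. Maximum Independent Set admits the much better ratio $O(\Delta\log\log\Delta/\log\Delta)$ [15], so a linear lower bound cannot be inherited from it.

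We start instead from independent sets in 4-uniform hypergraphs. The following statement is a version of results of Håstad [16], Guruswami, Håstad and Sudan [12], and Holmerin [18]. The appendix proves the exact form we need.

**Lemma 5.** *Fix $\delta=2^{-j}$ with $j\ge1$. Given a set $W$ and an explicit distribution $\mathcal T$ on $W^4$ with uniform marginals, it is NP-hard to distinguish:*

- *some $J\subseteq W$ with $|J|=|W|/2$ satisfies $\mathcal T(J^4)\le\delta$;*
- *every $J\subseteq W$ satisfies $\mathcal T(J^4)\ge(|J|/|W|)^4-\delta$.*

Sampling about $d|W|$ quadruples yields hard instances of degree $O(d)$; compare Guruswami and Sinop [13]. In negative instances, independent sets then have density $O(d^{-1/4})$. We add uniformly random red quadruples, which raise this density to the fourth power.

**Theorem 3.** *For every sufficiently large constant $\Delta$, it is NP-hard under randomised reductions to distinguish*
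$$\Gamma(G)\ge\frac n{100}\qquad\text{from}\qquad\Gamma(G)\le\frac{4300\,n}{\Delta}$$
*on graphs of maximum degree at most $\Delta$. Hence, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the best polynomial-time ratio for Upper Domination on these graphs is $\Theta(\Delta)$.*

*Proof.* We use the Chernoff bounds for a sum $X$ of independent indicators:
$$\Pr[X\ge2M]\le e^{-M/3}\ \text{ if }\mathbb EX\le M,\qquad \Pr[X\le(1-\zeta)M]\le e^{-\zeta^2M/2}\ \text{ if }\mathbb EX\ge M.$$

Put $d=\lfloor\Delta/65\rfloor$. Take an instance of Lemma 5 with $\delta\le1/(1600d^2)$, and let $q=|W|$. Independently sample $dq$ blue edges from $\mathcal T$ and $dq$ red edges uniformly from $W^4$. Each quadruple is read as a set. Call an element *heavy* if it lies in more than $16d$ sampled edges. Delete all edges that contain a heavy element, and call the result $H$.

*Size and degree.* Condition on one sampled edge. For each of its elements, the number of other sampled edges containing that element has mean at most $8d$. So the edge is deleted with probability at most $4e^{-8d/3}$. For large $d$, Markov's inequality shows that at most $q$ edges are deleted, with probability at least $0.99$. Assume this event.

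By Lemma 2, the graph $G=G(H)$ has maximum degree at most $64d+1\le\Delta$, and its order satisfies
$$2dq\le n\le4dq.$$

*Negative instances.* Put $\rho=(64/d)^{1/4}$.

- A fixed set of density at least $\rho$ contains at least $32q$ sampled blue edges in expectation. It contains at most $16q$ with probability at most $e^{-4q}$.
- A fixed set of density below $\rho$ contains at most $64q$ sampled red edges in expectation. It contains $128q$ or more with probability at most $e^{-64q/3}$.

With probability at least $1-2^qe^{-4q}$, neither bad event occurs for any subset of $W$. Since at most $q$ edges were deleted, every free set then has density below $\rho$. Thus $\operatorname{opt}(H)\le128q$, and for large $\Delta$,
$$\Gamma(G)\le130q\le\frac{65n}d\le\frac{4300\,n}\Delta.$$

*Positive instances.* Let $J$ be the set from Lemma 5. It contains $dq/16$ sampled red edges in expectation, and at least $dq/20$ with probability at least $1-e^{-dq/800}$. With probability at least $0.99$, it contains at most $100\delta dq$ sampled blue edges.

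Remove from $J$ one element of each blue edge of $H$ that it contains. The resulting set is free. Each removed element lies in at most $16d$ edges of $H$, so at most $1600\delta d^2q\le q$ red edges are lost. Accounting also for the deleted edges, we get
$$\Gamma(G)\ge\operatorname{opt}(H)\ge\frac{dq}{20}-2q\ge\frac{dq}{25}\ge\frac n{100}$$
for $d\ge200$.

In both cases the reduction succeeds with probability at least $0.9$. ∎

### 5.2 Co-Upper Domination

Minimum Vertex Cover is approximable within $2-\Omega(\log\log\Delta/\log\Delta)$ on graphs of maximum degree $\Delta$ [15]. For Co-Upper Domination, the possible saving below 2 is only polynomially small in $\Delta$.

**Theorem 4.** *There is a constant $c>0$ such that, for every sufficiently large constant $\Delta$, it is NP-hard to distinguish*
$$\Gamma(G)\ge\big(\tfrac12-\Delta^{-c}\big)n\qquad\text{from}\qquad\Gamma(G)\le\Delta^{-c}n$$
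*on graphs of maximum degree at most $\Delta$. Hence, unless P = NP, the approximation threshold of Co-Upper Domination on these graphs lies between $2-6\Delta^{-c}$ and $2-\frac2{\Delta+1}$.*

*Proof.* Let $\eta=2^{-j}$. Apply Lemma 3 to the instances of Fact 2 with $\sigma=\eta^5$, and repeat every red edge $|\Sigma|^2/\eta$ times. Call the result $H$, and let $m$ now denote its number of red edges. The fraction of red edges inside any set is unchanged, and $q,b\le\eta m$.

The graph $G=G(H)$ has order $2m\le n\le(2+3\eta)m$. By Lemmas 2 and 3, positive instances satisfy
$$\Gamma(G)\ge(1-2\eta)m\ge(\tfrac12-2\eta)n,$$
and negative instances satisfy
$$\Gamma(G)\le2\eta m+2q\le2\eta n.$$

The edge sizes of $H$, the number of edges at each element, and $m/q$ are all at most $\eta^{-O(1)}$. So $G$ has maximum degree at most $\eta^{-c_3}$ for an absolute constant $c_3$.

Given $\Delta$, choose the least $\eta=2^{-j}$ with $\eta^{-c_3}\le\Delta$. For large $\Delta$, we have $2\eta\le\Delta^{-c}$ with $c=1/(2c_3)$. This proves the gap.

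The resulting ratio for Co-Upper Domination is at least
$$\frac{1-\Delta^{-c}}{\frac12+\Delta^{-c}}\ge2-6\Delta^{-c}.$$
The upper bound is Theorem 1. ∎

## 6 Discussion and open problems

On general graphs, our results settle the ratio of Co-Upper Domination, which was left open in [4], and all linear gap problems for $\Gamma$. On graphs of bounded degree, they determine the order of growth of the thresholds but not the exact constants. They do not address the parameterised and enumeration questions of [4]. We leave the following problems open.

- What is the best constant in the ratio $\Theta(\Delta)$?
- Can Theorem 3 be proved by a deterministic reduction?
- What is the exponent in the threshold $2-\Delta^{-\Theta(1)}$?
- Does Theorem 2 remain true with $\Gamma\ge n/2-n^{1-c}$ for some $c>0$?

## Appendix: Proof of Lemma 5

The argument follows [16, 12, 18]. Take a projection instance from Fact 2 with $\sigma=\delta^3$. Put $\theta=\delta/2$ and $W=V\times\{0,1\}^\Sigma$. Vectors are added modulo 2.

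To sample from $\mathcal T$:

1. Choose an edge $e=(u,v)$ uniformly, and then choose $e'=(u,v')$ uniformly among the edges at $u$.
2. Choose $x,x',z\in\{0,1\}^\Sigma$ uniformly and independently.
3. Choose $\xi,\xi'\in\{0,1\}^\Sigma$ with independent coordinates, each equal to 1 with probability $\theta$.
4. Output
$$(v,x),\quad(v,\ x+z\circ\pi_e+\xi),\quad(v',x'),\quad(v',\ x'+z\circ\pi_{e'}+\xi'+\mathbf 1).$$

All vertices of $V$ have equal degree, so all four marginals are uniform. Since $|\Sigma|$ is constant, the distribution can be listed in polynomial time.

**Positive instances.** Let $\ell$ satisfy every edge, and put $J=\{(v,x):x_{\ell(v)}=0\}$. This set has density $\frac12$. The four bits that decide membership in $J$ sum to $1+\xi_{\ell(v)}+\xi'_{\ell(v')}$. They are therefore all zero with probability at most $2\theta=\delta$.

**Negative instances.** Let $J$ have density $\rho$, and let $f_v$ be the indicator of $\{x:(v,x)\in J\}$. Expand
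$$f_v(x)=\sum_{S\subseteq\Sigma}\hat f_v(S)(-1)^{\sum_{a\in S}x_a}.$$
Then $\sum_S\hat f_v(S)^2\le1$ and $\mathbb E_v\hat f_v(\emptyset)=\rho$.

Let $\pi^\oplus(S)$ be the set of labels with an odd number of preimages in $S$ under $\pi$. Averaging over $x,x',z,\xi,\xi'$ gives
$$\mathcal T(J^4)=\mathbb E_{e,e'}\sum_{\substack{S,S'\\ \pi_e^\oplus(S)=\pi_{e'}^\oplus(S')}}(-1)^{|S'|}(1-2\theta)^{|S|+|S'|}\,\hat f_v(S)^2\,\hat f_{v'}(S')^2.$$

The terms with $|S'|$ even are nonnegative. Given $u$, the edges $e$ and $e'$ are independent and identically distributed. By Jensen's inequality, the term $S=S'=\emptyset$ therefore contributes
$$\mathbb E_u\big(\mathbb E_{e\mid u}\hat f_v(\emptyset)^2\big)^2\ge\rho^4.$$

Let $\kappa$ be the total absolute contribution of the terms with $|S'|$ odd. It remains to show $\kappa\le\delta$. In these terms the common set $\pi_e^\oplus(S)=\pi_{e'}^\oplus(S')$ has odd size, so it is nonempty.

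Define a random labelling, with independent choices at all vertices:

- At $v\in V$, choose $S$ with probability $\hat f_v(S)^2$, and use a uniform element of $S$.
- At $u\in U$, choose a uniform edge $e'=(u,v')$. Choose $S'$ with probability $\hat f_{v'}(S')^2$, and use the image under $\pi_{e'}$ of a uniform element of $S'$.

If no set or the empty set is chosen, use an arbitrary label.

Whenever $\pi_e^\oplus(S)=\pi_{e'}^\oplus(S')\ne\emptyset$, the edge $e$ is satisfied with probability at least $1/(|S||S'|)$. For $k\ge1$ we have $(1-2\theta)^k\le e^{-2\theta k}\le1/(2\theta k)$. Hence
$$\frac1{|S||S'|}\ge4\theta^2(1-2\theta)^{|S|+|S'|}.$$

The expected fraction of satisfied edges is thus at least $4\theta^2\kappa=\delta^2\kappa$. It is also at most $\sigma=\delta^3$. So $\kappa\le\delta$, and $\mathcal T(J^4)\ge\rho^4-\delta$. ∎
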